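\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{con}[lemma]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\makeatletter
\let\c@equation\c@lemma
\makeatother
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\co}{\colon}
\newcommand{\seg}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\colim}{colim}

\title{Hurewicz model structures without smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

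\begin{document}

\begin{abstract}
Barthel and Riehl constructed a Hurewicz-type model structure on topologically bicomplete categories in which mapping path objects commute with certain transfinite colimits. We show that well-copoweredness suffices, with no smallness or exactness condition. For enrichments in weak Hausdorff spaces, well-poweredness suffices too. In that setting either condition also yields a second model structure, whose cofibrations are all the Hurewicz cofibrations, and forces the free monad sequence of Barthel and Riehl to converge. Our factorization is obtained from Cole's original construction by making one explicit family of maps continuous.
\end{abstract}

\maketitle

\section{Introduction}

Str{\o}m \cite{stromhomotopy} proved that homotopy equivalences, Hurewicz fibrations, and closed Hurewicz cofibrations form a model structure on spaces. These classes have analogues in any \emph{topologically bicomplete} category, that is, any complete and cocomplete category which is enriched, tensored, and cotensored over spaces. By work of Schw\"anzl and Vogt \cite{sv}, they form a model structure, called the \emph{$h$-model structure}, as soon as every map factors as a trivial cofibration followed by a fibration.

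Cole \cite{cole} proposed to obtain this factorization by attaching lifts of paths countably many times. Williamson noticed that the lifts attached at different stages are incompatible. Barthel and Riehl \cite{br} repaired the construction by identifying these lifts, which turns Cole's tower into Kelly's free monad sequence. To make that sequence converge they impose the \emph{monomorphism hypothesis}. It has two parts: there is a well-copowered factorization system $(\cE,\cM)$, and the mapping path functor preserves $\cM$-colimits of chains of some fixed length. The first part is rarely an obstacle. The second is a commutation of limits with colimits, which has to be verified in each category and can fail. We show that the existence of the model structure does not depend on it.

\begin{uthm}
Let $\cC$ be a topologically bicomplete category.
\begin{itemize}
\item[(a)] If $\cC$ is well-copowered, then the homotopy equivalences, $h$-fibrations, and strong cofibrations form a model structure. If $\cC$ is well-powered, then so do the homotopy equivalences, strong fibrations, and $h$-cofibrations.
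\item[(b)] If the mapping spaces of $\cC$ are weak Hausdorff, then either of the two conditions implies that both model structures exist, and that the free monad sequence of \cite{br} converges.
\end{itemize}
In each case the factorizations are functorial.
\end{uthm}

Thus, over compactly generated weak Hausdorff spaces, it is enough to know that each object has only a set of subobjects. We in fact prove more. Well-copoweredness may be weakened to the existence of wide pushouts of epimorphisms, and our factorization also exists under the monomorphism hypothesis. The resulting Theorem \ref{technical} contains the existence theorem \cite[Cor.~5.23]{br}, and the appendix shows that it is strictly stronger.

The idea is to keep Cole's incompatible lifts and to use all of them. Let $X\to T\to Y$ be his factorization of a map $f$. The object $T$ retracts onto each finite stage of the tower, and these retractions converge to the identity. To lift a path up to a small time $s$, we retract its starting point to a stage of height about $\log_2(1/s)$ and use the lifts attached there. This gives a lifting function for $s>0$, and only continuity at $s=0$ is missing. Continuity can be imposed by a pushout along an \emph{epimorphism}. The operation has to be repeated, but it never leaves the quotients of $T$, so well-copoweredness makes it stop. The main point to check is that the left factor keeps its lifting property. For this we adapt a device of Str{\o}m \cite{stromnote}, who controls the time for which a lifting function is run: at the $n$th stage we run it for time at most $2^{-n}$.

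To our knowledge, \cite[Cor.~5.23]{br} is the most general published existence theorem for these model structures. It is often applied through local presentability, as in \cite{gaucher}. Williamson \cite{williamson} constructs a pair of Hurewicz-type model structures without smallness, but under a strictness hypothesis which the topological interval does not satisfy. Krishnan and North \cite{kn} point out the difficulty of checking the monomorphism hypothesis for streams, and treat that case by Moore paths and point-set arguments. The convergence criteria for free monads in \cite{kelly,garner,cs} all ask that some colimits or unions be preserved. The second model structure in (a) is stated in \cite[\S4.4]{ms} under the dual of Cole's hypothesis, with a proof that inherits the gap in Cole's argument. Our use of retractions converging to the identity resembles the limit--colimit coincidence of domain theory \cite{sp}.

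Section \ref{prelim} fixes conventions and reduces the problem to one factorization. In Section \ref{coleI} we construct the lifts for positive time, and in Section \ref{coleII} we make them continuous. Section \ref{hmodel} treats the free monad sequence and proves the main theorem. The appendix describes a category to which the theorem applies, but in which the monomorphism hypothesis fails for every factorization system and every cardinal.

\section{Topological categories}\label{prelim}

\subsection{Conventions}

We write $\Top$ for either the category of $k$-spaces or that of compactly generated weak Hausdorff spaces, $I$ for the unit interval, and $u\wedge v$ for $\min(u,v)$. Throughout, $\cC$ is topologically bicomplete over $\Top$.

An \emph{$A$-point} of an object $Z$ is an element of the space $\cC(A,Z)$. The \emph{generic point} of $Z$ is its identity map. A \emph{family} of maps $A\to Z$ indexed by a space $L$ is a continuous map $L\to\cC(A,Z)$, or equivalently a map $A\otimes L\to Z$, or a map $A\to Z^L$. Hence families into a limit, or out of a colimit, are given by compatible families on the components. Our index spaces are metrizable, so continuity can be tested on sequences.

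For $q\co Z\to Y$, the \emph{mapping path object} is $Nq=Z\times_YY^I$. We write $NZ$ when $q$ is understood. Its $A$-points are the pairs $(z,\gamma)$, where $z\in\cC(A,Z)$ and $\gamma$ is a path in $\cC(A,Y)$ starting at $qz$. The projection $\phi\co NZ\to Z$ has a section given by constant paths.

\begin{defn}
A map is an \emph{$h$-fibration} if it has the right lifting property against all the maps $i_0\co A\to A\otimes I$. It is a \emph{strong cofibration} if it has the left lifting property against all $h$-fibrations that are homotopy equivalences. The dual notions are \emph{$h$-cofibration} and \emph{strong fibration}.

The \emph{$h$-model structure} consists of the homotopy equivalences, $h$-fibrations, and strong cofibrations. The \emph{dual $h$-model structure} consists of the homotopy equivalences, strong fibrations, and $h$-cofibrations. It is the opposite of the $h$-model structure on $\cC^{\mathrm{op}}$.
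\end{defn}

Lifting problems from $i_0\co A\to A\otimes I$ to $q$ are the $A$-points of $NZ$. So $q$ is an $h$-fibration if and only if the problem given by the generic point has a solution $\mu$. We call $\mu$ a \emph{lifting function}. By composition it gives, for every $A$, a continuous map
\[
\cC(A,NZ)\times I\to\cC(A,Z),\qquad (z,\gamma,t)\mapsto\mu(z,\gamma)(t),
\]
with $\mu(z,\gamma)(0)=z$ and $q\mu(z,\gamma)=\gamma$.

\subsection{Reduction to one factorization}

Let $\cA$ be the class of maps with the left lifting property against all $h$-fibrations. The following reduction is known \cite{sv,cole,ms}. We include the short proof.

\begin{lemma}\label{reduction}
If every map factors functorially as a map in $\cA$ followed by an $h$-fibration, then the $h$-model structure exists and has functorial factorizations.
\end{lemma}

\begin{proof}
The retract and two-out-of-three axioms are clear. Let $i\co A\to B$ lie in $\cA$. It is a strong cofibration by definition. Lifting against the $h$-fibration $A\to *$ gives a retraction $r$ of $i$. The map $B^I\to B\times B$ is an $h$-fibration, because a square retracts onto three of its sides, and lifting against it gives $ir\simeq1$. So $i$ is a homotopy equivalence.

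Conversely, let $i$ be a strong cofibration and a homotopy equivalence, and write $i=pi'$ with $i'\in\cA$ and $p$ an $h$-fibration. Then $p$ is a homotopy equivalence. Hence $i$ lifts against $p$, is a retract of $i'$, and lies in $\cA$.

It remains to find the second factorization. If $p$ is an $h$-fibration and a homotopy equivalence, then every $\cC(A,p)$ is an acyclic Serre fibration. Thus $\emptyset\to A$ and $A\otimes\partial I\to A\otimes I$ are strong cofibrations. For $f\co X\to Y$, the inclusion of $X$ in the mapping cylinder $Mf$ is a composite of pushouts of such maps. Now apply the given factorization to the homotopy equivalence $Mf\to Y$.
\end{proof}

\subsection{The hypotheses}

A category is \emph{well-copowered} if, up to isomorphism, there is only a set of epimorphisms out of each object. It \emph{has cointersections} if every class of epimorphisms with a common domain has a wide pushout. For a cocomplete category, the first condition implies the second. The dual conditions are being \emph{well-powered} and \emph{having intersections}.

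We call $\cC$ \emph{separated} if convergent sequences in its mapping spaces have unique limits. This holds if the mapping spaces are weak Hausdorff, since in such a space points are closed, and so is the union of a convergent sequence with any one of its limits.

\begin{defn}[{\cite[Def.~5.16]{br}}]\label{monohyp}
The category $\cC$ satisfies the \emph{monomorphism hypothesis} if there are an orthogonal factorization system $(\cE,\cM)$ and an infinite regular cardinal $\alpha$ with the following properties. Each object has only a set of $\cE$-quotients up to isomorphism, and for every $Y$ the functor $N$ preserves those colimits of $\alpha$-indexed chains over $Y$ whose legs lie in $\cM$.
\end{defn}

In this situation the maps in $\cE$ are epimorphisms \cite[1.3]{kelly}.

\section{Cole's construction I: lifts for positive time}\label{coleI}

Fix a map $f\co X\to Y$. This section uses no hypothesis on $\cC$ beyond topological bicompleteness. The structure map of any object over $Y$ is denoted by $q$.

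\subsection{The tower and its truncations}

\begin{con}[Cole]
Let $Z_0=X$, let $Z_{n+1}$ be the pushout of
\[
Z_n\xleftarrow{\ \phi\ }NZ_n\xrightarrow{\ i_0\ }NZ_n\otimes I,
\]
and put $T=\colim_nZ_n$. An $A$-point $(z,\gamma)$ of $NZ_n$ and a number $t\in I$ determine an $A$-point $[z,\gamma,t]_n$ of $Z_{n+1}$, which is continuous in $(z,\gamma,t)$ and natural in $A$. We have $[z,\gamma,0]_n=z$, and the map to $Y$ is defined by $q[z,\gamma,t]_n=\gamma(t)$.
\end{con}

The maps $[z,\gamma,t]_n\mapsto z$ assemble to retractions $T\to Z_n$. We therefore regard $\cC(A,Z_n)$ as a subspace of $\cC(A,T)$.

\begin{lemma}\label{truncation}
There is a family $h_u\co T\to T$, indexed by $u\in[0,\infty]$, such that
\begin{equation}\label{hformula}
h_u[z,\gamma,t]_n=
\begin{cases}
h_uz,&u\le n,\\
[z,\gamma,t\wedge(u-n)]_n,&u\ge n.
\end{cases}
\end{equation}
The map $h_u$ is the identity on $Z_n$ for $u\ge n$ and factors through $Z_n$ for $u\le n$. Moreover $h_\infty=1$ and $h_uh_v=h_{u\wedge v}$.
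\end{lemma}

\begin{proof}
Start with the identity on $Z_0$. Given the family on $Z_n$, apply \eqref{hformula} to the generic point of $NZ_n$. The two cases agree at $u=n$, and both give $h_uz$ at $t=0$. So the formula extends the family to $Z_{n+1}$. The stated properties follow from \eqref{hformula} by induction on $n$, and pass to the colimit.
\end{proof}

\subsection{Threads}

We next form an object whose points are compatible systems of truncations with convergent image in $Y$.

\begin{defn}
The object $P$ of \emph{threads} is the equalizer in $T^{[0,\infty)}\times Y^{[0,\infty]}$ whose $A$-points are the pairs $(x,y)$ of families satisfying
\[
h_ux_v=x_{u\wedge v},\qquad qx_u=y_u\qquad(u,v<\infty).
\]
We regard $P$ as an object over $Y$ by $q(x,y)=y_\infty$. For $u<\infty$, let $r_u\co P\to T$ be given by $r_u(x,y)=x_u$. Let $i\co T\to P$ be the map over $Y$ given by $i(w)=(h_\bullet w,\,qh_\bullet w)$.
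\end{defn}

\begin{con}\label{lambda}
Let $(x,y,\delta)$ be the generic point of $NP$, so that $\delta$ is a path starting at $y_\infty$. Write $\bar u=-2^{-u}$ for $u\in[0,\infty]$. Concatenating $y$ and $\delta$ gives a continuous map
\[
\chi\co[-1,1]\to\cC(NP,Y),\qquad \chi(\bar u)=y_u,\qquad \chi(s)=\delta(s)\quad(s\in I).
\]
For $a,b\in[-1,1]$, let $\seg ab$ be the path $t\mapsto\chi((1-t)a+tb)$. For $v\le n$, the point $x_v=h_nx_v$ lies in $Z_n$ and has image $\chi(\bar v)$ in $Y$. So we may put
\[
w_n(s,t)=[x_n,\seg{\bar n}{s},t]_n .
\]
The points $w_n(s,1)$ and $w_{n+1}(s,1)$ both lie over $\delta(s)$. We join them by the following path over $\delta(s)$:
\[
\Gamma_n(s,\theta)=
\begin{cases}
[\,w_n(s,1),\ \seg ss,\ \theta\,]_{n+1},&0\le\theta\le1,\\[2pt]
[\,w_n(s,t),\ \seg{(1-t)\bar n+ts}{s},\ 1\,]_{n+1},&1\le\theta\le2,\quad t=2-\theta,\\[2pt]
[\,x_v,\ \seg{\bar v}{s},\ 1\,]_{n+1},&2\le\theta\le3,\quad v=n+\theta-2.
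\end{cases}
\]
The cases agree at $\theta=1$ and at $\theta=2$, so $\Gamma_n$ is continuous in $(s,\theta)$. Since $\Gamma_n(s,3)=w_{n+1}(s,1)=\Gamma_{n+1}(s,0)$, the formula
\[
\Lambda(s)=\Gamma_n\bigl(s,\,6(1-2^ns)\bigr)\qquad(2^{-n-1}\le s\le2^{-n})
\]
defines a continuous map $\Lambda\co(0,1]\to\cC(NP,T)$ with $q\Lambda(s)=\delta(s)$.

We will need $\Lambda$ together with all its truncations. Let $K=[0,\infty]\times I$, with corner $o=(\infty,0)$. Define $g\co K\setminus\{o\}\to\cC(NP,T)$ by
\[
g(u,s)=h_u\Lambda(s)\quad(s>0),\qquad g(u,0)=x_u .
\]
\end{con}

\begin{lemma}\label{gprops}
The function $g$ has the following properties.
\begin{itemize}
\item[(i)] $h_vg(u,s)=g(u\wedge v,s)$ for all $v\in[0,\infty]$.
\item[(ii)] If $u\le n$ and $s\le2^{-n}$, then $g(u,s)=x_u$.
\item[(iii)] If $u\ge n$ and $2^{-n-1}\le s\le2^{-n}$, then $g(u,s)=[w,\seg{a'}{b'},t']_{n+1}$, where
\[
w=x_v\ \text{ with }v\in[n,n+1],\qquad\text{or}\qquad w=[x_n,\seg ab,t]_n,
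\]
for some $t,t'\in I$ and $a,b,a',b'\in[-2^{-n},2^{-n}]$.
\item[(iv)] $g$ is continuous, and $qg(k)\to y_\infty$ as $k\to o$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $h_vh_u=h_{u\wedge v}$ and $h_vx_u=x_{u\wedge v}$.

Let $2^{-n-1}\le s\le2^{-n}$. By construction, $\Lambda(s)$ has the form in (iii). If $u\ge n+1$, then $h_u$ changes only $t'$. If $n\le u\le n+1$, then $h_u\Lambda(s)=h_uw$ is again of one of the two kinds allowed for $w$. It lies over $\chi(a')$ for some $a'$ with $|a'|\le2^{-n}$, and so equals $[h_uw,\seg{a'}{a'},0]_{n+1}$. This proves (iii). If $u\le n$, then $h_u\Lambda(s)=h_uw=x_u$. Applying this to all integers $\ge n$ in place of $n$ proves (ii).

Continuity is clear where $s>0$, and follows from (ii) near a point $(u,0)$ with $u<\infty$. Finally, suppose that $u\ge n$ and $s\le2^{-n}$. Then $g(u,s)$ is either $x_u$ or is described by (iii) for some integer $\ge n$. In both cases $qg(u,s)$ lies in $\chi([-2^{-n},2^{-n}])$. As $\chi(0)=y_\infty$, this proves (iv).
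\end{proof}

\subsection{Lifting against fibrations}

The map $X\to T$ lies in $\cA$ for formal reasons. The next result says that the lifts can be chosen to respect convergence of $g$ at the corner.

\begin{prop}\label{key}
Let $p\co Q\to B$ be an $h$-fibration, and let $m\co X\to Q$ and $d\co T\to B$ satisfy $pm=d|_X$. There is a map $\ell\co T\to Q$, with $\ell|_X=m$ and $p\ell=d$, that has the following property. If $\xi\co A\to NP$ and $\zeta\co A\to Q$ satisfy
\[
\ell g(u,0)\xi\to\zeta\quad(u\to\infty)\qquad\text{and}\qquad dg(k)\xi\to p\zeta\quad(k\to o),
\]
then $\ell g(k)\xi\to\zeta$ as $k\to o$.
\end{prop}

\begin{proof}
Choose a lifting function $\mu$ for $p$, and put $\ell=m$ on $Z_0$. Suppose that $\ell$ is defined on $Z_n$. For $w=[z,\gamma,t]_n$, set
\begin{equation}\label{ell}
\ell w=\mu(\ell z,\psi)(2^{-n}t),\qquad\text{where}\quad
\psi(\tau)=d\,h_{n+2^n\tau}w=d[z,\gamma,t\wedge2^n\tau]_n .
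\end{equation}
This makes sense because $\psi(0)=dz=p\ell z$. The right side is continuous in $t$, equals $\ell z$ at $t=0$, and lies over $\psi(2^{-n}t)=dw$. Applied to the generic point of $NZ_n$, the formula therefore extends $\ell$ to $Z_{n+1}$. By naturality it then holds for all $A$-points. In the colimit we obtain a lift $\ell\co T\to Q$.

Let $k_\nu=(u_\nu,s_\nu)$ be a sequence in $K\setminus\{o\}$ converging to $o$, and put $g_\nu=g(k_\nu)\xi$. We must show that $\ell g_\nu\to\zeta$. By Lemma \ref{gprops}(i) and the second assumption,
\begin{equation}\label{uniform}
d\,h_{v_\nu}g_\nu=d\,g(u_\nu\wedge v_\nu,s_\nu)\xi\to p\zeta\qquad\text{whenever }v_\nu\to\infty.
\end{equation}

We first prove a claim. \emph{Suppose that $l_\nu\to\infty$ are integers, that
\[
h_{l_\nu+1}g_\nu=[z_\nu,\gamma_\nu,t_\nu]_{l_\nu},
\]
and that $\ell z_\nu\to\zeta$. Then $\ell h_{l_\nu+1}g_\nu\to\zeta$.} Let $\psi_\nu$ be the path that \eqref{ell} associates with the displayed point. Each value of $\psi_\nu$ has the form $dh_vg_\nu$ with $v\ge l_\nu$. By \eqref{uniform}, $\psi_\nu(\tau_\nu)\to p\zeta$ for every sequence $\tau_\nu$ in $I$. Thus each neighborhood of $p\zeta$ contains $\psi_\nu(I)$ for all large $\nu$, and $\psi_\nu$ converges to the constant path $c$ at $p\zeta$. It follows that
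\[
(\ell z_\nu,\ \psi_\nu,\ 2^{-l_\nu}t_\nu)\to(\zeta,c,0)\qquad\text{in }\cC(A,Np)\times I.
\]
Since $\mu$ is continuous and $\mu(\zeta,c)(0)=\zeta$, the claim follows.

Now divide the sequence into at most three subsequences according to Lemma \ref{gprops}. On the first, $g_\nu=x_{u_\nu}\xi$ with $u_\nu<\infty$, and $\ell g_\nu\to\zeta$ by the first assumption. On the other two, $g_\nu$ has the form (iii) for integers $n_\nu\to\infty$, and the inner points $g'_\nu=h_{n_\nu+1}g_\nu$ are all of the first kind or all of the second kind. For the first kind, $\ell g'_\nu\to\zeta$ by the first assumption. For the second kind, the same conclusion follows from the claim with $l_\nu=n_\nu$ and $z_\nu=x_{n_\nu}\xi$. In either case, the claim with $l_\nu=n_\nu+1$ and $z_\nu=g'_\nu$ now gives $\ell g_\nu\to\zeta$.
\end{proof}

\section{Cole's construction II: continuity at time zero}\label{coleII}

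\subsection{Convergent objects}

Let $\cP_f$ be the category of factorizations
\[
T\xrightarrow{\ j\ }Z\xrightarrow{\ \pi\ }P
\]
of $i$. Its morphisms are the maps under $T$ and over $P$. Each such $Z$ lies over $Y$ by $q\pi$. Define a function $G_Z\co K\to\cC(NZ,Z)$ by
\[
G_Z(k)=j\circ g(k)\circ N\pi\quad(k\ne o),\qquad G_Z(o)=\phi .
\]
It is continuous away from $o$. For every morphism $\sigma\co Z\to W$ of $\cP_f$ we have
\begin{equation}\label{natural}
\sigma\circ G_Z(k)=G_W(k)\circ N\sigma\qquad(k\in K).
\end{equation}

\begin{defn}
An object $Z$ of $\cP_f$ is \emph{convergent} if $G_Z$ is continuous. An \emph{initial convergent object} is an initial object of the full subcategory of convergent objects.
\end{defn}

\begin{lemma}\label{convfib}
If $Z$ is convergent, then $Z\to Y$ is an $h$-fibration. The object $P$ is convergent.
\end{lemma}

\begin{proof}
Since $q\Lambda(s)=\delta(s)$, the path $s\mapsto G_Z(\infty,s)$ is a lifting function.

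By Lemma \ref{gprops}(iv), $qg$ extends to a continuous function $\tilde g$ on $K$ with $\tilde g(o)=y_\infty$. By Lemma \ref{gprops}(i), the two components of the thread $G_P(u,s)$ are
\[
v\mapsto g(u\wedge v,s)\quad(v<\infty)\qquad\text{and}\qquad v\mapsto\tilde g(u\wedge v,s)\quad(v\le\infty).
\]
These formulas also hold for $(u,s)=o$, where they give $x$ and $y$. Both are jointly continuous in $(u,s,v)$, so $G_P$ is continuous.
\end{proof}

\subsection{The factorization}

\begin{prop}\label{factorization}
If $E$ is an initial convergent object of $\cP_f$, then $X\to E$ lies in $\cA$ and $E\to Y$ is an $h$-fibration. If such an object exists for every $f$, these factorizations are functorial.
\end{prop}

\begin{proof}
The right factor is an $h$-fibration by Lemma \ref{convfib}. Consider a lifting problem against an $h$-fibration $p\co Q\to B$, given by $m\co X\to Q$ and $d\co E\to B$. Let $\ell\co T\to Q$ be the lift that Proposition \ref{key} provides for $m$ and $dj$. Let $E'$ be the equalizer in $E\times Q^{[0,\infty]}$ whose $A$-points are the pairs $(z,\eta)$ with
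\[
\eta(u)=\ell r_u\pi z\quad(u<\infty),\qquad p\,\eta(\infty)=dz.
\]
The map $j'\co T\to E'$, $w\mapsto(jw,\ell h_\bullet w)$, and the projection $E'\to E$ make $E'$ an object of $\cP_f$ over $E$.

We show that $E'$ is convergent. Let $(z,\eta,\delta)$ be the generic point of $NE'$, and let $\xi=(\pi z,\delta)$ be its image in $NP$. Then $\ell g(u,0)\xi=\eta(u)$ converges to $\eta(\infty)$. Since $E$ is convergent, $djg(k)\xi$ converges to $dz=p\,\eta(\infty)$ as $k\to o$. By Proposition \ref{key}, the function
\[
H(k)=\ell g(k)\xi\quad(k\ne o),\qquad H(o)=\eta(\infty)
\]
is continuous on $K$. For every $(u,s)\in K$, including $o$, the components of $G_{E'}(u,s)$ are
\[
G_E(u,s)\circ(z,\delta)\qquad\text{and}\qquad v\mapsto H(u\wedge v,s).
\]
Hence $G_{E'}$ is continuous.

By initiality there is a morphism $E\to E'$ in $\cP_f$, and it is a section of the projection. Its composite with $(z,\eta)\mapsto\eta(\infty)$ is a map $E\to Q$ lying over $d$. The restriction of this map to $T$ is $\ell h_\infty=\ell$, so its restriction to $X$ is $m$. This solves the lifting problem.

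A commutative square from $f$ to $f'$ induces maps $T_f\to T_{f'}$ and $P_f\to P_{f'}$ which commute with $i$ and with each $g(k)$. The pullback $W=P_f\times_{P_{f'}}E_{f'}$ is an object of $\cP_f$. It is convergent, because the components of $G_W$ are obtained from $G_{P_f}$ and $G_{E_{f'}}$ by precomposition. So there is exactly one map $E_f\to E_{f'}$ under $T_f\to T_{f'}$ and over $P_f\to P_{f'}$. Uniqueness gives functoriality.
\end{proof}

\subsection{Existence of the initial convergent object}

\begin{con}
Let $K^{\mathrm{disc}}$ be the set $K$ with the discrete topology. For $Z\in\cP_f$, let $Z^+$ be the pushout of
\[
Z\xleftarrow{\ G_Z\ }NZ\otimes K^{\mathrm{disc}}\longrightarrow NZ\otimes K .
\]
The right-hand map is an epimorphism, since a family is determined by its members. Hence $Z\to Z^+$ is an epimorphism. A map $\sigma\co Z\to W$ factors through it if and only if $k\mapsto\sigma G_Z(k)$ is continuous. By \eqref{natural}, this holds for every morphism from $Z$ to a convergent object. In particular it holds for $\pi\co Z\to P$, so $Z^+$ is an object of $\cP_f$.
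\end{con}

\begin{prop}\label{existence}
The category $\cP_f$ has an initial convergent object in each of the following cases:
\begin{itemize}
\item[(a)] $\cC$ has cointersections;
\item[(b)] $\cC$ is separated and has intersections;
\item[(c)] $\cC$ satisfies the monomorphism hypothesis.
\end{itemize}
\end{prop}

\begin{proof}
Call $Z\in\cP_f$ \emph{forced} if $j\co T\to Z$ is an epimorphism and $Z$ has a morphism to every convergent object. These morphisms are then unique, so an object that is both forced and convergent is an initial convergent object. The object $T$ is forced, and if $Z$ is forced, so is $Z^+$.

(a) Let $E$ be the wide pushout of the maps $T\to Z$, where $Z$ ranges over all forced objects. Then $T\to E$ is an epimorphism. For each convergent $W$, the morphisms $Z\to W$ induce a map $E\to W$ under $T$. The case $W=P$ makes $E$ an object of $\cP_f$, and the general case shows that $E$ is forced. Thus $E^+$ is forced, and the wide pushout has a leg $E^+\to E$. The composite $E\to E^+\to E$ is a map under $T$, hence the identity. Since the identity of $E$ factors through $E^+$, the function $G_E$ is continuous.

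(b) Let $Z$ be convergent. Precomposing $G_Z(n,0)$ with the section $Z\to NZ$ shows that $jr_n\pi\to1_Z$. If $\pi z=\pi z'$, then $z$ and $z'$ are both limits of the sequence $jr_n\pi z$, so they are equal. Thus $\pi$ is a monomorphism. Let $E\to P$ be the intersection of all convergent objects. It is an object of $\cP_f$ with a unique morphism to each convergent object. By \eqref{natural}, each component of $G_E$ is continuous, so $E$ is convergent.

(c) We use an interleaving argument from \cite{kr} and \cite[\S4]{kelly}. Put $T_0=T$ and $T_{\beta+1}=T_\beta^+$, and take colimits at limit ordinals. Every $T_\beta$ is forced. For fixed $\beta$, the $(\cE,\cM)$-images of the maps $T_\beta\to T_{\beta'}$ form a chain of $\cE$-quotients of $T_\beta$, indexed by all ordinals $\beta'\ge\beta$. This chain is eventually constant. So there are an $\cE$-quotient $\overline T_\beta$ and an ordinal $s(\beta)>\beta$ such that $\overline T_\beta\to T_{\beta'}$ is defined and lies in $\cM$ for all $\beta'\ge s(\beta)$.

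Choose an increasing sequence $(\beta_\nu)_{\nu<\alpha}$ with $\beta_{\nu+1}\ge s(\beta_\nu)$, and let $\lambda$ be its supremum. The chain of the $\overline T_{\beta_\nu}$ is interleaved with the chain of the $T_{\beta_\nu}$. It has colimit $T_\lambda$, with legs in $\cM$. Therefore
\[
NT_\lambda=\colim_{\nu<\alpha}N\overline T_{\beta_\nu}=\colim_{\beta<\lambda}NT_\beta .
\]
By \eqref{natural}, the restriction of $G_{T_\lambda}$ to $NT_\beta$ is the composite of $G_{T_\beta}$ with $T_\beta\to T_\beta^+\to T_\lambda$, which is continuous. Hence $T_\lambda$ is convergent.
\end{proof}

\begin{rmk}\label{relative}
The proof of (a) also works if $(\cE,\cM)$ is any orthogonal factorization system for which each object has only a set of $\cE$-quotients and $\cE$ contains the maps $A\otimes K^{\mathrm{disc}}\to A\otimes K$. One requires $j\in\cE$ in the definition of a forced object. For such a system, for instance surjections and subspace inclusions, the condition on $N$ in Definition \ref{monohyp} can simply be deleted.
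\end{rmk}

\section{Existence of Hurewicz model structures}\label{hmodel}

Before assembling the main theorem, we show that in the separated case the algebraic factorization of \cite{br} also exists without smallness.

\subsection{The free monad sequence}

Let $R$ be the pointed endofunctor of the arrow category that sends $f$ to $Z_1\to Y$. An $R$-algebra is a map equipped with a lifting function. Unwinding the coequalizers in Kelly's construction (see \cite{kelly} and \cite[\S6.2]{br}) gives the following description of the free monad sequence at $f$.

Put $X_0=X$, and take colimits at limit ordinals. Let $X_{\beta+1}$ be the universal object under $X_\beta$ equipped with a path $\mu_\beta$ in $\cC(NX_\beta,X_{\beta+1})$ that starts at $\phi$ and restricts on $NX_{\beta'}$ to $\mu_{\beta'}$ for every $\beta'<\beta$. Write $z\cdot(\gamma,t)$ for $\mu_\beta(z,\gamma)(t)$. The map to $Y$ is defined by $q(z\cdot(\gamma,t))=\gamma(t)$. Unlike Cole's brackets, this operation commutes with the transition maps, all of which we denote by $\iota$.

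The sequence \emph{converges} if some $\iota\co X_\beta\to X_{\beta+1}$ is invertible. In that case $\mu_\beta$ makes $X_\beta\to Y$ an $R$-algebra. It is free on $f$, because a map from $f$ to an $R$-algebra extends uniquely over each stage in a way that preserves lifts.

The next lemma deforms every stage, in arbitrarily short time, into a finite stage. The deformation deletes short steps and doubles its threshold whenever it passes a long one.

\begin{lemma}\label{deformation}
There are families
\[
e_\varepsilon\co X_\beta\to X_\beta\quad(\varepsilon\in I),\qquad
\rho^n_\varepsilon\co X_\beta\to X_n\quad(n<\omega,\ \varepsilon\in[2^{-n},1]),
\]
compatible with the transition maps in $\beta$, such that $e_0=1$. Moreover, for $\varepsilon\ge2^{-n}$ we have $\rho^{n+1}_\varepsilon=\iota\rho^n_\varepsilon$, and the maps $\rho^n_\varepsilon$ and $e_\varepsilon$ become equal in $X_{\max(n,\beta)}$.
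\end{lemma}

\begin{proof}
We use induction on $\beta$. On $X_0$ take $e_\varepsilon=1$ and $\rho^n_\varepsilon=\iota$. At limit ordinals pass to the colimit. For the successor step, let $(z,\gamma)$ be the generic point of $NX_\beta$, and put
\[
t'=\max(0,t-\varepsilon),\qquad\varepsilon'=1\wedge\bigl(\varepsilon+(t\wedge\varepsilon)\bigr).
\]
Extend $\gamma$ to $[-1,1]$ by $\gamma(-a)=qe_az$ for $a\in I$. Let $\gamma'$ be its restriction to $[-\varepsilon',1]$, reparametrized linearly by $I$. Define
\begin{align*}
e_\varepsilon\bigl(z\cdot(\gamma,t)\bigr)&=(e_{\varepsilon'}z)\cdot(\gamma',t'),\\
\rho^n_\varepsilon\bigl(z\cdot(\gamma,t)\bigr)&=
\begin{cases}
\rho^n_{\varepsilon'}z,&t\le\varepsilon,\\
(\rho^{n-1}_{\varepsilon'}z)\cdot(\gamma',t'),&t\ge\varepsilon,\ n\ge1.
\end{cases}
\end{align*}
The first case is defined because $\varepsilon'\ge\varepsilon$, and it covers all $t$ when $n=0$. The second is defined because there $\varepsilon'=1\wedge2\varepsilon\ge2^{-(n-1)}$ and $q\rho^{n-1}_{\varepsilon'}z=qe_{\varepsilon'}z=\gamma'(0)$. The cases agree at $t=\varepsilon$, where $t'=0$. So both formulas are continuous in $(\varepsilon,t)$.

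At $t=0$ the formulas give the maps already defined on $X_\beta$. On $NX_{\beta'}$, for $\beta'<\beta$, they restrict to the formulas that defined the maps on $X_{\beta'+1}$. By the universal property they define families on $X_{\beta+1}$.

It suffices to check the stated identities on the points $z\cdot(\gamma,t)$. For $\varepsilon=0$ we have $\varepsilon'=0$, $t'=t$, and $\gamma'=\gamma$, so $e_0=1$. The other two identities follow from the inductive hypothesis at $\varepsilon'$, applied with $n$ when $t\le\varepsilon$ and with $n-1$ when $t>\varepsilon$.
\end{proof}

\begin{prop}\label{converges}
If $\cC$ is separated and is either well-powered or well-copowered, then the free monad sequence converges at every $f$.
\end{prop}

\begin{proof}
Let $\beta\ge\omega$ and put $\rho_n=\rho^n_{2^{-n}}$. The endomorphisms $\iota\rho_n=e_{2^{-n}}$ of $X_\beta$ converge to the identity. Since limits are unique, two maps out of $X_\beta$ that agree on $X_\omega$ are equal, and two maps into $X_\beta$ that agree after every $\rho_n$ are equal. So in
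\[
X_\omega\xrightarrow{\ \iota\ }X_\beta\xrightarrow{\ (\rho_n)\ }\prod_{n<\omega}X_n
\]
the first map is an epimorphism and the second is a monomorphism. Both commute with the transition maps.

By hypothesis there are $\omega\le\beta<\beta'$ such that $X_\beta$ and $X_{\beta'}$ are isomorphic, either as quotients of $X_\omega$ or as subobjects of the product. Morphisms of quotients and of subobjects are unique, so this isomorphism is the transition map. Then $X_\beta\to X_{\beta+1}$ is both a split monomorphism and an epimorphism, and is therefore invertible.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{technical}
Let $\cC$ be a topologically bicomplete category which has cointersections, or is separated and has intersections, or satisfies the monomorphism hypothesis. Then $\cC$ admits the $h$-model structure, with functorial factorizations.
\end{thm}

\begin{thm}\label{algebraic}
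Let $\cC$ be a separated topologically bicomplete category which is well-powered or well-copowered. Then the free monad on $R$ exists constructively. It is part of an algebraic weak factorization system whose right class consists of the $h$-fibrations and whose left class consists of the strong cofibrations that are homotopy equivalences.
\end{thm}

Together with Theorem \ref{algebraic}, the following corollary gives the theorem of the introduction.

\begin{cor}\label{main}
A well-copowered topologically bicomplete category admits the $h$-model structure, and a well-powered one admits the dual $h$-model structure. If the mapping spaces are weak Hausdorff, either condition implies that both structures exist. The factorizations are functorial.
\end{cor}

\begin{proof}[Proof of Theorem \ref{technical} and Corollary \ref{main}]
The theorem follows from Propositions \ref{existence} and \ref{factorization} and Lemma \ref{reduction}. For the corollary, apply the theorem to $\cC$ and to $\cC^{\mathrm{op}}$. The opposite category is topologically bicomplete, and it is separated if $\cC$ is.
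\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
The free monad sequence converges by Proposition \ref{converges}. By \cite[22.3]{kelly} it yields a monad $\mathbb F$ on the arrow category, over the codomain functor, with the same category of algebras as $R$. From here we argue as in \cite{br}. The category of $R$-algebras admits a vertical composition law \cite[Props.~4.10 and 5.10]{br}. By a theorem of Garner \cite[Thm.~4.15]{br}, a monad over the codomain functor whose algebras admit such a law is part of an algebraic weak factorization system. None of these results assumes smallness. The right class is the retract closure of the $R$-algebras, that is, the class of $h$-fibrations. So the left class is $\cA$, which was identified in the proof of Lemma \ref{reduction}.
\end{proof}

\begin{example}
Based spaces, $G$-spaces, and diagram spectra form well-powered categories, for either choice of $\Top$. In addition to the model structures of \cite{br}, they therefore carry model structures whose cofibrations are exactly the maps with the homotopy extension property.
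\end{example}

\begin{example}
Let $\cC$ be separated and well-powered. The category of algebras for any enriched monad on $\cC$ is again separated and well-powered. Whenever it is topologically bicomplete, it has both model structures. The monad need not have a rank or preserve any class of inclusions.
\end{example}

\begin{example}
Diagrams of weak Hausdorff $k$-streams form a topologically bicomplete category \cite{kn}. Its monomorphisms are objectwise injective, and a set carries only a set of stream structures. So it is well-powered, and the existence of its $h$-model structure follows with no analysis of colimits of streams.
\end{example}

\begin{rmk}
Our results are not unconditional, and we do not claim that their hypotheses are necessary. For the model structure, the hypotheses are used only to produce the initial convergent object. For enrichments in $k$-spaces that are not separated, we have not decided whether well-poweredness gives the $h$-model structure as well as its dual, or whether the factorization of Proposition \ref{factorization} can be made algebraic.
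\end{rmk}

\section{Appendix}

We give an example covered by Corollary \ref{main} but not by \cite{br}.

\subsection{The category}

Let $F$ be the enriched endofunctor $FA=\R^{(\R^A)}$ of $\Top$. Let $\cC$ be the category of triples $(A,B,FA\to B)$, with mapping spaces topologized as subspaces of the products of mapping spaces. Limits and cotensors are formed componentwise. The colimit of a diagram $(A_\nu,B_\nu)$ has first component $A=\colim A_\nu$, and its second component is the pushout of
\begin{equation}\label{commacolimit}
FA\longleftarrow\colim FA_\nu\longrightarrow\colim B_\nu .
\end{equation}
The tensor of $(A,B)$ with $L$ has components $A\times L$ and $F(A\times L)\cup_{FA\times L}(B\times L)$. So $\cC$ is topologically bicomplete.

Monomorphisms are componentwise injective, so $\cC$ is well-powered. Over weak Hausdorff spaces it is separated. Over $k$-spaces it is well-copowered: for an epimorphism $(A,B)\to(A',B')$, the maps $A\to A'$ and $B\sqcup FA'\to B'$ are surjective. In either case $\cC$ has both model structures.

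\subsection{Failure of the monomorphism hypothesis}

\begin{prop}
The category $\cC$ does not satisfy the monomorphism hypothesis, for any choice of $(\cE,\cM)$ and $\alpha$.
\end{prop}

\begin{proof}
We first find an $\alpha$-indexed chain of retracts $A_\beta$ of a space $A$, with colimit $A$, and a point $w\in FA$ that is not in the image of any $FA_\beta$. If $\alpha=\omega$, take
\[
A_n=[0,n],\qquad A=[0,\infty),\qquad w(\varphi)=\sum_n2^{-n}\bigl(1\wedge|\varphi(n)|\bigr).
\]
If $\alpha$ is uncountable, let $A$ be the one-point compactification of the discrete space $\alpha$, let $A_\beta=\beta\cup\{\infty\}$, and let $w(\varphi)=\sup|\varphi|$. Here $A=\colim A_\beta$, because every infinite subset of $\alpha$ meets some $A_\beta$ in an infinite set. In both cases there is no $\beta$ for which $w(\varphi)$ is determined by $\varphi|_{A_\beta}$, as required.

The functor $DA=(A,FA,1)$ is left adjoint to the first projection, so $DA=\colim DA_\beta$. The legs of this colimit are split monomorphisms. They lie in $\cM$, because $\cE$ consists of epimorphisms. Let $Y=(*,I,F{*}\to I)$, with structure map constant at $0$, and map the chain to $Y$ by the constant maps at $0$. If $S$ is the space of paths in $I$ starting at $0$, then
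\[
N(DA)=(A,\ FA\times S),
\]
with structure map given by the constant path, and likewise for each $A_\beta$.

By \eqref{commacolimit}, every point in the second component of $\colim N(DA_\beta)$ comes from $FA$ or from some $FA_\beta\times S$. So, for a nonconstant $\gamma\in S$, the point $(w,\gamma)$ is not in the image of $\colim N(DA_\beta)\to N(DA)$. This map is therefore not an isomorphism.
\end{proof}

For $\alpha=\omega$, the maps $DA_n\to DA_{n+1}$ are pushouts of $i_0\co D{*}\to D{*}\otimes I$. So the example also violates Cole's original hypothesis \cite{cole}, which asks that $N$ preserve colimits of sequences of trivial cofibrations.

\end{document}
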